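\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Ultraroots of order continuous Banach lattices]{Banach space ultraroots of order continuous Banach lattices are Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real or complex Banach space and $\U$ a countably incomplete ultrafilter. We show that if $X_\U$ is linearly isometric to an order continuous Banach lattice, then so is $X$. Raynaud obtained this when isometric embeddings of the lattice into its ultrapowers preserve disjointness. We deduce a necessary and sufficient condition for axiomatizability to pass from a class of such lattices to the underlying Banach spaces. Nakano spaces with exponents in $[r,s]$ and bands in $L_p(L_q)$ turn out to be axiomatizable as Banach spaces for all finite values of the parameters, which answers two questions of Raynaud. On the other hand, his theorem on pavings becomes false for real scalars if the disjointness hypothesis is removed.
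\end{abstract}

\maketitle

A class of Banach spaces, or of Banach lattices, is called axiomatizable when it is stable under the appropriate surjective isometries, under ultraproducts and under ultraroots. For a class $\C$ of Banach lattices, let $\C^B$ be the class of Banach spaces linearly isometric to a member of $\C$. To decide whether $\C^B$ is axiomatizable one has first to answer the following question: if an ultrapower of a Banach space $X$ is linearly isometric to a Banach lattice $L$, can $X$ be made into a Banach lattice?

Building on work of Lacey \cite{L}, Raynaud \cite[Theorem 3.3 and Corollary 3.4]{Ray} answered positively when $L$ is order continuous and has property DPIU, meaning that all linear isometric embeddings of $L$ into its ultrapowers preserve disjointness. He deduced that $\C^B$ is axiomatizable whenever $\C$ is an axiomatizable class of such lattices \cite[Theorem 3.7]{Ray}. Property DPIU fails for spaces as simple as $L_p(L_2)$ or $L_1(L_q)$, $1<q<2$. Some of the missing classes can be reached by duality, or by contractive projections \cite{R}, but we know of no general result beyond \cite{Ray}. For ultraroots of $M$-spaces, which lie outside our setting, see \cite{ACCGM,dHT}.

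Our main result, Theorem \ref{main}, gives a positive answer for {\it every} order continuous Banach lattice, real or complex, separable or not. The order found on $X$ need not be induced by the given order of $L$. We realize $X$ as the fixed space of a group of surjective isometries of a large lattice, and construct on that lattice a system of projections which the group respects.

The paper is organized as follows. Section \ref{s:prel} collects preliminaries. Sections \ref{s:hilb} and \ref{s:disc} provide the tools about isometries. An order continuous lattice splits into a band fibred in Hilbert spaces and, in the real case, a band governed by finite reflection groups. For atomic lattices this picture is due to Kalton and Wood \cite{KW}, Rosenthal \cite{Ro}, and Skorik and Zaidenberg \cite{SZ}. The use of numerical positivity to analyse isometries of real atomless spaces goes back to Kalton and Randrianantoanina \cite{KR}; see also \cite{GH}. We prove the versions that we need.

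Section \ref{s:main} contains the main result and the transfer of axiomatizability (Theorem \ref{transfer}). It turns out that $\C^B$ is axiomatizable exactly when the class of all Banach {\it lattices} linearly isometric to members of $\C$ is. Moreover, in Raynaud's transfer theorem only surjective isometries need to preserve disjointness.

In section \ref{s:ex} we show that the classes $\mathcal N_{r,s}$ of Nakano spaces and $\mathcal BL_pL_q$ of bands in $L_p(L_q)$ are axiomatizable as Banach spaces for all $1\le r\le s<\infty$ and $1\le p,q<\infty$. This settles both questions of \cite{Ray} (Questions 5.8 and 6.17).

Section \ref{s:counter} shows that DPIU cannot simply be deleted from the two other statements. The transfer theorem fails for a class of atomless Nakano lattices. The theorem on pavings fails for a renorming of real $L_4$, which is the closure of an increasing union of finite dimensional spaces with $1$-unconditional bases but is not isometric to a Banach lattice. Complex pavings are not treated here.

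\section{Preliminaries}\label{s:prel}

The word {\it isometry} always means surjective linear isometry.

\subsection{Order continuous lattices}
An order continuous Banach lattice $L$ is represented as an order dense ideal of $L_0(\Omega,\mu)$, where $\Omega$ is a disjoint union of probability spaces, and $L^*$ as its K\"othe dual \cite[1.a.9, 1.b.14]{LT}. Sets are measurable and taken modulo null sets; unions and suprema are essential ones. The band of a set $A$ is $L_A$, with projection $\chi_A$. A closed subspace invariant under all the $\chi_A$ is a band, and an operator commuting with all of them is a multiplication. A {\it sign change} is a multiplication by a unimodular function. A disjointness preserving isometry is a lattice isometry followed by a sign change \cite[\S1.4]{Ray}. A lattice of finite cotype is a KB-space, and a class of order continuous lattices closed under ultrapowers consists of spaces of finite cotype \cite[\S1.3]{Ray}.

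Let $\mathcal B$ be a complete Boolean algebra of sets. The $\mathcal B$-{\it cover} of a set is the least member of $\mathcal B$ containing it. If conjugation by an isometry $T$ carries the projections of $\mathcal B$ onto those of $\mathcal B'$, we say that $T$ carries $\mathcal B$ onto $\mathcal B'$. It then induces an isomorphism $\widehat T:L_0(\mathcal B)\to L_0(\mathcal B')$, and $T(fy)=\widehat T(f)Ty$ whenever $y,fy\in L$. The members of $\mathcal B$ fixed by a group $G$ form the algebra $\mathcal B^G$.

\begin{lemma}\label{assemble}
Let $(E_\lambda)$ be closed subspaces with dense linear span in a Banach space $Y$, each of them an order continuous Banach lattice under an equivalent norm. Assume that every sign change of any $E_\lambda$ extends to an isometry of $Y$ which is the identity on the other $E_\mu$. Then $Y$, with its own norm, is an order continuous Banach lattice in which the $E_\lambda$ are disjoint bands.
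\end{lemma}

\begin{proof}
The sum of the $E_\lambda$ is direct. A multiplier of modulus at most one is a uniform limit of convex combinations of sign changes, so the norm is a lattice norm on this sum. Its completion $Y$ is the closed span of order continuous ideals, hence is order continuous.
\end{proof}

\subsection{Symmetric projections and skew-Hermitian operators}
A projection $P$ is {\it symmetric} if $I-2P$ is an isometry. The following argument is standard (cf.\ \cite{GKS}).

\begin{lemma}\label{sym}
If $P,Q$ are symmetric and $PQ=0$, then $QP=0$. A symmetric projection is determined by its range.
\end{lemma}

\begin{proof}
The isometries $((I-2P)(I-2Q))^{2n}=I+4nQP$ are bounded, so $QP=0$. If $P,P'$ have the same range, apply this to $I-P$ and $P'$.
\end{proof}

In a real Banach space, a {\it pair} $(x,x^*)$ consists of $x\ne0$ and a norm one functional with $\langle x,x^*\rangle=\|x\|$. Isometries $T$ act on pairs by $(Tx,T^{*-1}x^*)$. In a lattice every pair satisfies $xx^*\ge0$ a.e.

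Let $\g$ be the Lie algebra of bounded operators $S$ such that $e^{tS}$ is an isometry for all real $t$. It is invariant under conjugation by isometries, and contains no nonzero nilpotent operator and no nonzero real multiplication. By the Lumer--Phillips theorem, $S\in\g$ iff $\|x+tSx\|\ge\|x\|$ for all $x$ and $t$, iff $\langle Sx,x^*\rangle=0$ for all pairs. Thus it suffices to check the last condition on one pair for each $x$ in a dense set.

\subsection{Reflection groups}
A {\it root} of a subgroup of $O(n)$ is a nonzero vector normal to the mirror of one of its reflections.

\begin{fact}\label{coxeter}
Let $W\subset O(n)$ be irreducible and generated by reflections. If $W$ is infinite, it is dense in $O(n)$ \cite[Corollary 1.4]{SZ}. If $W$ is finite and $n\ge9$, it is of type $A_n$, $B_n$ or $D_n$, and the first type is excluded when $-1\in W$ \cite[Chapter 2]{Hu}.
\end{fact}

In these three types the squared cosine of two non-orthogonal roots is at least $1/4$. In types $B_n,D_n$ the root lines are spanned by the $\eps_i\pm\eps_k$, and for $B_n$ also by the $\eps_i$, where $(\eps_i)$ is an orthonormal basis. For $n\ge 9$ the lines $\R(\eps_i\pm\eps_k)$ determine the lines $\R\eps_i$, which we call the {\it axes}.

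\begin{lemma}\label{axes}
Consider groups of type $B$ or $D$ on $\R^n$ and $\R^m$, $n\ge9$. A linear isometric embedding $\R^n\to\R^m$ sending roots to roots sends axes to axes.
\end{lemma}

\begin{proof}
Each $\eps_i\pm\eps_k$ makes an angle $\pi/3$ with another root, so its image is some $\pm\eps'_j\pm\eps'_l$. The pairs $\{j,l\}$ which occur form a connected graph on a set $J$, whence $|J|\le n+1$. Since $n(n-1)>\binom{n+1}2$, some pair carries two root lines. By connectedness the image is then $\R^J$. So $|J|=n$, and by counting the image of the system $D_n$ is the system $D_J$.
\end{proof}

\subsection{Elementary embeddings}
We use the following results of \cite{HI} (see also \cite{BBHU}). Diagonal embeddings into ultrapowers, ultrapowers of elementary embeddings, and inclusions into the completed union of an elementary chain are elementary. Two Banach spaces, or lattices, with any family of named elements, are elementarily equivalent iff they have isomorphic ultrapowers for some common ultrafilter (the Keisler--Shelah theorem). In particular axiomatizable classes are closed under elementary equivalence.

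\begin{lemma}\label{KS}
Let $X$ be an elementary subspace of a Banach space $Y$.

i) For some $\U$ there is an isometry $J:Y_\U\to X_\U$ fixing $X$ pointwise.

ii) Every elementary embedding $j:Y\to Y$ extends to an isometry of some ultrapower of $Y$.

iii) For some $\U$ there is an isometry $g$ of $Y_\U$ fixing $X$ pointwise, with $g(Y)\subset X_\U$.
\end{lemma}

\begin{proof}
Apply the Keisler--Shelah theorem to $(Y,x)_{x\in X}$ and $(X,x)_{x\in X}$ for i), and to $(Y,y)_{y\in Y}$ and $(Y,jy)_{y\in Y}$ for ii). For iii), apply ii) to $J:Y_\U\to X_\U\subset Y_\U$; an iterated ultrapower is an ultrapower for the product ultrafilter.
\end{proof}

\section{Hilbert fibres}\label{s:hilb}

\subsection{The real case}
Let $L$ be a real order continuous Banach lattice. Let $\HH=\HH(L)$ be the complete Boolean algebra of sets whose projections commute with $\g$. Write $c(A)$ for the $\HH$-cover of $A$, and $c(y)=c(\supp y)$.

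For $S\in\g$ and disjoint sets $A,B$, averaging over sign changes shows that $S_{AB}=\chi_AS\chi_B+\chi_BS\chi_A$ belongs to $\g$. If one of the two terms vanishes, the other is nilpotent and vanishes too.

\begin{lemma}\label{covers}
If $A,B$ are disjoint and $\chi_B\,\g\,\chi_A=0$, then $c(A)\cap c(B)=\emptyset$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of $A$ and of the supports of the vectors in $\g L_A$. Put $C=Z\setminus A$ and $D=\Omega\setminus Z\supset B$. For $S,S'\in\g$,
\[\chi_DS\chi_CS'\chi_A=\chi_D[S_{DC},S'_{CA}]\chi_A=0,\]
and the same holds with any subset $C'$ of $C$ in place of $C$. The vectors $\chi_{C'}S'y$, $y\in L_A$, span a dense subspace of $L_C$. Hence $\chi_DS\chi_Z=0$, so $\chi_ZS\chi_D=0$, and $Z\in\HH$.
\end{proof}

The {\it weight} of a pair $(x,x^*)$ is the function $x^*/x\ge0$ on $\supp x$.

\begin{lemma}\label{weight}
There is a function $w>0$ on $\Omega$ such that the weight of every pair $(x,x^*)$ equals $fw$ on $\supp x$, for some $f\in L_0(\HH)_+$.
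\end{lemma}

\begin{proof}
Let $v$ be the weight of $(x,x^*)$ and $S\in\g$. Expanding $\langle S(\epsilon x),\epsilon x^*\rangle=0$ in the signs $\epsilon$ gives
\begin{equation}\label{skew}
\int v\,z\,Sy=-\int v\,y\,Sz
\end{equation}
for disjoint $y,z$ dominated by multiples of $|x|$. By Lemma \ref{covers}, the subsets $\{v=0\}$ and $\{v>0\}$ of $\supp x$ have disjoint covers.

Let $v'$ be the weight of a second pair, and $r=v'/v$ on $\{v>0\}\cap\supp x'$. Put $A=\{r\le\lambda\}$ and $B=\{\lambda'\le r\le\lambda''\}$, with $0\le\lambda<\lambda'$. Applying \eqref{skew} to both weights shows that $S_0=\chi_BS\chi_A$ satisfies $rS_0=S_0r$. Thus $\|S_0\|\le(\lambda/\lambda')\|S_0\|$ and $S_0=0$. So $\{r\le\lambda\}$ and $\{r>\lambda\}$ have disjoint covers for every $\lambda$, and $r$ is the restriction of a member of $L_0(\HH)$.

Given a $\sigma$-finite set $B$, take a pair with $\supp x=B$. Its weight is positive exactly on a nonnull set $B\cap Z$, $Z\in\HH$. Continue with $B\setminus Z$. By exhaustion we get $w_B>0$ on $B$ which has the required property on $B$, and which is unique up to an $\HH$-measurable factor. Choose $\sigma$-finite sets $B_j$ whose covers partition $\Omega$. For $\sigma$-finite $B$ with $B_j\subset B\subset c(B_j)$, normalize $w_B$ to agree with $w_{B_j}$ on $B_j$. These functions are compatible and define $w$.
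\end{proof}

For $y\in L$ the measure $Z\mapsto\int_Zwy^2$ is $\sigma$-finite on $\HH$. Indeed a functional norming a nonzero $\chi_Zy$ gives $f\in L_0(\HH)_+$ with $0<\int_Zfwy^2<\infty$, and we can exhaust. Fix a strictly positive semifinite measure $\nu$ on $\HH$ and define $(y|z)\in L_0(\HH)$ as the $\nu$-density of $Z\mapsto\int_Zwyz$. This form is symmetric, positive definite and $L_\infty(\HH)$-bilinear, and disjoint vectors are orthogonal.

\begin{proposition}\label{monotone}
If $(y|y)\le(z|z)$, then $\|y\|\le\|z\|$.
\end{proposition}

\begin{proof}
The path $y_s=(sz^2+(1-s)y^2)^{1/2}$ is continuous on $[0,1]$ and norm differentiable on $(0,1)$. If $(y_s,y_s^*)$ is a pair with weight $f_sw$, then
\[\langle\dot y_s,y_s^*\rangle=\frac12\int f_sw(z^2-y^2)\,d\mu=\frac12\int f_s\big((z|z)-(y|y)\big)\,d\nu\ge0.\]
So the lower right derivative of $\|y_s\|$ is nonnegative on $(0,1)$.
\end{proof}

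If $f\in L_0(\HH)$ and $f^2(y|y)\le(z|z)$, then $fy\in L$, because its truncations form a Cauchy sequence. Consequently
\[\Pi_yz=\frac{(z|y)}{(y|y)}\,y\qquad(0/0=0)\]
defines the symmetric projection onto $[y]=L\cap L_0(\HH)y$. Likewise, if $(u|u)$ and $(v|v)$ are bounded, then
\[S_{u,v}z=(z|u)v-(z|v)u\]
is a bounded operator. It belongs to $\g$: test on pairs with $\supp x^*\subset\supp x$, using Lemma \ref{weight} and $(S_{u,v}x|x)=0$.

The common kernel of $\g$ is invariant under sign changes, so it is a band $L_d=L_{\Omega_d}$. For $A\subset\Omega_d$ and $S\in\g$ we have $S\chi_A=\chi_AS=0$. Conversely, if all subsets of $A$ belong to $\HH$, then $\g$ acts on $L_A$ by multiplications, hence trivially. Thus $\Omega_d$ is the largest set all of whose subsets are in $\HH$. Put $\Omega_h=\Omega\setminus\Omega_d$ and $L_h=L_{\Omega_h}$.

\begin{proposition}\label{invariant}
An isometry $T:L\to L'$ between real order continuous lattices maps $L_d$ onto $L'_d$ and $L_h$ onto $L'_h$. It carries the members of $\HH(L)$ inside $\Omega_h$ onto those of $\HH(L')$ inside $\Omega'_h$.
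\end{proposition}

\begin{proof}
Clearly $TL_d=L'_d$, and then $TL_h=L_h'$ by Lemma \ref{sym}. By the same lemma it suffices to show that the closed $\g$-invariant subspaces $Y$ of $L_h$ are bands of $\HH$. Let $y\in Y$, and let $v\in L_{c(y)}$ be orthogonal to $y$. If $(y|y)$, $(y|y)^{-1}$ and $(v|v)$ are bounded on $Z\in\HH$, put $u=\chi_Zy/(y|y)$. Then $S_{u,\chi_Zv}\,y=\chi_Zv$. Hence $v\in Y$. The same argument starting from $v$ gives $\chi_{c(v)}[y]\subset Y$.

Let $Z_0$ be the part of $c(y)$ outside all these $c(v)$. Then $L_{Z_0}\subset[y]$, so disjoint vectors of $L_{Z_0}$, being orthogonal, have disjoint covers. Thus $Z_0\subset\Omega_d$, and $Z_0$ is null. Therefore $L_{c(y)}\subset Y$.
\end{proof}

\subsection{The complex case}
We regard $L_\comp$ as a real lattice on $\Omega\times\{1,2\}$. Multiplication by $i$ belongs to its Lie algebra. So $(L_\comp)_d=0$, and the members of $\HH(L_\comp)$ are complex bands, which we identify with subsets of $\Omega$. By Proposition \ref{invariant}, {\it every isometry $L_\comp\to L'_\comp$ carries $\HH(L_\comp)$ onto $\HH(L'_\comp)$}. By \eqref{skew} with $S=i$, the function $w$ is the same on both copies of $\Omega$. Hence $(y|y)$ depends only on $|y|$, and $(y|iy)=0$.

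Suppose that $A\notin\HH(L_\comp)$. Then there are real $u\in L_A$ and $v\in L_{\Omega\setminus A}$ with $(u|u)=(v|v)$ bounded and nonzero. The operator $S_{u,v}$ restricts to a member of $\g(L)$ which does not commute with $\chi_A$. Thus
\begin{equation}\label{incl}
\HH(L)\subset\HH(L_\comp).
\end{equation}

\begin{definition}
A linear map $T$ between real Banach lattices is {\rm complexifiable} if $T_\comp$ preserves the norm, that is, $\|((Tx)^2+(Ty)^2)^{1/2}\|=\|(x^2+y^2)^{1/2}\|$ for all $x,y$.
\end{definition}

This property passes to ultrapowers and to restrictions to sublattices.

\begin{proposition}\label{quad}
For an isometry $T:L\to L'$ of real order continuous lattices the following are equivalent:

i) $T$ is complexifiable;

ii) $T\chi_BT^{-1}$ is a band projection for every $B\subset\Omega_d$;

iii) $T$ carries $\HH(L)$ onto $\HH(L')$.
\end{proposition}

\begin{proof}
i)$\implies$ii) follows from \eqref{incl}. Assume ii). For $B'\subset\Omega'_d$ the projection $T^{-1}\chi_{B'}T$ commutes with all band projections, so it is one. With Proposition \ref{invariant} this gives iii).

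Assume iii). Then $T[y]=[Ty]$, so $T\Pi_y=\Pi_{Ty}T$ by Lemma \ref{sym}, and $T$ preserves orthogonality. Considering $y\pm z$, we see that $(y|y)=(z|z)$ implies $(Ty|Ty)=(Tz|Tz)$. Let $u=(x^2+y^2)^{1/2}$. There are $a,b\in L_\infty(\HH)$ with $a^2+b^2=1$, $(x|x)=(au|au)$ and $(y|y)=(bu|bu)$. It follows that $(Tx|Tx)+(Ty|Ty)=(Tu|Tu)$, and Proposition \ref{monotone} gives i).
\end{proof}

\subsection{Fixed spaces}

\begin{proposition}\label{fixed}
Let $G$ be a group of isometries of a real or complex order continuous lattice $L$. Let $\Omega_e\in\HH$ be such that $G$ permutes the members of $\HH$ contained in $\Omega_e$. Then the space $X_e$ of $G$-fixed vectors of $L_{\Omega_e}$ is the closed span of pairwise orthogonal spaces
\[E_\lambda=\{fx_\lambda\in L: f\in L_0(\HH^G)\},\qquad x_\lambda\in X_e,\]
with $f$ scalar valued. Ordered by $f\ge0$, each $E_\lambda$ is an order continuous Banach lattice. Its sign changes extend to isometries of $L$ which commute with $G$ and are the identity on the other $E_\mu$ and off $\Omega_e$.
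\end{proposition}

\begin{proof}
For $x\in X_e$ put $\Pi'_x=\Pi_x$ in the real case and $\Pi'_x=\Pi_x+\Pi_{ix}$ in the complex case. This symmetric projection has $G$-invariant range, so it commutes with $G$. Take a maximal family of nonzero $x_\lambda\in X_e$ for which the $\Pi'_{x_\lambda}$ have orthogonal ranges. For $x\in X_e$ the series $\sum\Pi'_{x_\lambda}x$ converges, by Bessel's inequality, Proposition \ref{monotone} and order continuity. By maximality its sum is $x$. If $f$ vanishes off $c(x_\lambda)$, then $fx_\lambda$ is fixed by $G$ iff $f$ is. Finally, for unimodular $f\in L_\infty(\HH^G)$, the operator $I+(f-1)\Pi'_{x_\lambda}$ preserves $(z|z)$, so it is the required isometry.
\end{proof}

\section{The band without Hilbert fibres}\label{s:disc}

In this section $L$ is real and order continuous, and $T$ denotes an isometry of $L$.

\subsection{Local form of isometries}

\begin{lemma}\label{rigid}
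Let $P$ be a projection and $B\subset\Omega_d$. Assume that for a dense set of $x$ there is a pair $(x,x^*)$ with $(Px)\,x^*=x\,P^*x^*$ a.e.\ on $B$. Then $\chi_BP$ is a band projection.
\end{lemma}

\begin{proof}
For $A\subset B$, integration over $A$ shows that $S=[\chi_A,P]\in\g$. But $S=\chi_AS+S\chi_A$, which is zero since $A\subset\Omega_d$. So $\chi_BP$ is a projection commuting with all band projections.
\end{proof}

Give $\R^2$ the $\ell_1$-norm, and let $K=\{(a,b):ab\ge0\}$.

\begin{lemma}\label{planar}
Assume that all signed sums of $v_1,\dots,v_n\in\R^2$ lie in $K$. Put $V=\sum|v_i|>0$ and $s^2=\sum|v_i|^2$. Then these sums all lie within $324s^2/V$ of one line through $0$.
\end{lemma}

\begin{proof}
Let $\delta=9s^2/V$, and call $v_i$ large if $|v_i|>\delta$. The large vectors have total length at most $V/9$; let $l$ be any of their signed sums. Let $Z$ be the convex hull of the signed sums of the others. Put $\ell(a,b)=a+b$, so that $|v|=|\ell(v)|$ on $K$. Some signed sum $z\in Z$ has $|z|\ge4V/9$, and $l+z\in K$ gives $|\ell(z)|\ge|z|-2|l|\ge2V/9$. So $m=\max_Z\ell\ge2V/9$; say $m=\ell(z_0)$.

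Every point of $Z$ is a combination of the small vectors with coefficients in $[-1,1]$, at most two of which differ from $\pm1$. Hence $l+Z$ lies within $2\delta$ of $K$, and its points in $\ker\ell$ have norm at most $4\delta$. Put $\pi v=v-\ell(v)z_0/m$. For $z\in Z$ the point $\pi(l+z/4)$ lies in $(l+Z)\cap\ker\ell$, since $|\ell(l)|\le m/2$. Thus $|\pi l|\le4\delta$, $|\pi z|\le32\delta$ and $|\pi(l+z)|\le36\delta$.
\end{proof}

\begin{lemma}\label{variation}
For every $x_0\in L$, the function $\sup\{|Ty|:|y|\le|x_0|\}$ is finite a.e.\ on $\Omega_d$.
\end{lemma}

\begin{proof}
This function is the supremum of $\sum_{C\in\pi}|T(\chi_Cx_0)|$ over the finite partitions $\pi$ of $\Omega$. Suppose it is infinite on a nonnull $B\subset\Omega_d$ with $\chi_B\in L\cap L^*$. Fix a set $A$, and a pair $(x,x^*)$ such that $|x|$ dominates a positive multiple of $|x_0|$; such $x$ are dense. Put $v_C=(T(\chi_Cx),T^{*-1}(\chi_Cx^*))$. For each partition, the signed sums of the $v_C$ are pairs, so they lie a.e.\ in $K$.

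Choose partitions $\pi_n$ refining $\{A,\Omega\setminus A\}$ with $\sum_{\pi_n}|v_C|\to\infty$ a.e.\ on $B$. By Khintchine's inequality the functions $s_n=(\sum_{\pi_n}|v_C|^2)^{1/2}$ are bounded in $L_1(B)$, so $\liminf s_n<\infty$ a.e. By Lemma \ref{planar}, $v_A$ and $v_\Omega$ are linearly dependent a.e.\ on $B$. Lemma \ref{rigid} now shows that $\chi_BT\chi_AT^{-1}$ is a band projection, for every $A$. But then $\sum_\pi|T(\chi_Cx_0)|=|Tx_0|$ on $B$ for all $\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{diagonal}
Let $P$ be a symmetric projection. Every nonnull subset of $\Omega_d$ contains a nonnull $B$, with $\chi_B\in L\cap L^*$, on which there is a function $0\le d\le1$ such that for all $h\in L_\infty(B)$
\[\sum_{A\in\pi}\chi_AP(\chi_Ah)\to dh,\qquad \sum_{A\in\pi}\chi_AP^*(\chi_Ah)\to dh\]
in $L_1(B)$, along the net of finite partitions $\pi$ of $B$.
\end{lemma}

\begin{proof}
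By Lemma \ref{variation} for $I-2P$, choose $B$ so that $\chi_BP:L_\infty(B)\to L_1(B)$ is order bounded. Then the separately countably additive function $(A,A')\mapsto\int_{A'}P\chi_A$ has finite variation. So this operator is a difference of two positive operators $S$, whose transposes also map $L_\infty(B)$ into $L_1(B)$. For such an $S$, the net $\sum_\pi\chi_AS(\chi_A)$ decreases, hence converges in $L_1$. The net for the transpose has the same limit, since the two nets have equal integrals on the cells of $\pi$. This gives the assertion for simple $h$, and then for all $h$ by uniform approximation.

The operators $\sum_\pi\chi_A(I-2P)\chi_A$ are contractions of $L_B$, by averaging over signs. Passing to an a.e.\ limit gives $\|(1-2d)\chi_A\|\le\|\chi_A\|$ for all $A\subset B$. Hence $0\le d\le1$.
\end{proof}

Let $\sigma_T(A)$ be the union of the supports of the vectors of $TL_A$.

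\begin{lemma}\label{ten}
If $A_1,\dots,A_{10}$ are disjoint, then $\Omega_d\cap\bigcap_i\sigma_T(A_i)$ is null.
\end{lemma}

\begin{proof}
Assume not. We may suppose that the $A_i$ partition $\Omega$. Put $P_i=T\chi_{A_i}T^{-1}$. Choose a nonnull $B\subset\Omega_d$ and $y_i\in P_iL$ vanishing nowhere on $B$, so that Lemma \ref{diagonal} holds on $B$ for each $P_i$, with a function $d_i$. Then $\sum d_i=1$. Shrink $B$, and merge two of the sets if exactly one $d_i$ vanishes. We are left with $n\ge9$ sets, and either $d_1=d_2=0$ on $B$, or all $d_i>0$ on $B$.

For a pair $(x,x^*)$ put $a=(P_ix)_i$ and $b=(P_i^*x^*)_i$. Let $\mathcal S\subset\R^{3n}$ be the closure of the union, over all pairs, of the essential ranges of $(a,b,d)$ on $B$. Write $\Sigma a=\sum a_i$. Then $\Sigma a\,\Sigma b\ge0$ on $\mathcal S$, and $\mathcal S$ is stable under simultaneous changes of signs of the coordinates of $a$ and $b$. It is also stable under
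\[(a,b,d)\mapsto(r_da,r_db,d),\qquad r_da=a-2(\Sigma a)d.\]
Indeed, suppose that $(a,b,d)$ is close to a given point on a nonnull $B'\subset B$. By Lemma \ref{diagonal} there is $A\subset B'$ such that, on a nonnull subset of $A$, all the $P_i(\chi_Ax)-d_ix$ and $P_i^*(\chi_Ax^*)-d_ix^*$ are as small as we please. There the pair $((1-2\chi_A)x,(1-2\chi_A)x^*)$ gives values close to $(r_da,r_db,d)$.

Let $W_d$ be the group generated by $r_d$ and the changes of signs. We have shown that for every pair, a.e.\ on $B$,
\begin{equation}\label{mirror}
\Sigma(wa)\,\Sigma(wb)\ge0\qquad(w\in W_d).
\end{equation}

If all $d_i>0$, then $W_d$ is orthogonal for the scalar product $\sum a_ib_i/d_i$, and $\Sigma a$ is the product of $a$ with the unit root $d$. The squared cosine of $d$ and the $i$-th coordinate root is $d_i$. So $W_d$ is irreducible, and it is infinite since $\min d_i<1/4$. By Fact \ref{coxeter} it is dense in the orthogonal group, and \eqref{mirror} forces $a,b$ to be proportional.

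If $d_1=d_2=0$, put $v_i=(a_i,b_i)$ and $v=(\Sigma a,\Sigma b)$. For $i=1,2$, the product of $r_d$ and its conjugate by the $i$-th change of sign fixes $v_1,v_2$ and adds $\pm4v_i$ to $v$. So $v+4\mathbb Zv_1+4\mathbb Zv_2\subset K$, which forces $v_1,v_2$ to be dependent. If $a_2\neq0$ and $a_1/a_2$ is irrational, the whole line $v+\R v_2$ lies in $K$, so it passes through $0$. By Fubini's theorem this condition holds a.e.\ on $B$ for $x+s_1y_1+s_2y_2$, for almost all $(s_1,s_2)$.

In both cases $a_1\Sigma b=b_1\Sigma a$ a.e.\ on $B$ for a dense set of $x$. By Lemma \ref{rigid}, $\chi_BP_1$ is a band projection. This is absurd, since it sends $y_1$ to $\chi_By_1$ and $y_2$ to $0$.
\end{proof}

A {\it shift} with source $A$ and target $B$ is an isomorphism $L_A\to L_B$ which conjugates $L_\infty(A)$ onto $L_\infty(B)$. Shifts and their inverses are extended by zero to the complementary bands.

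\begin{proposition}\label{local}
Every nonnull subset of $\Omega_d$ contains a nonnull $C$ such that
\[T\chi_C=\sum_{i=1}^nS_i,\qquad \chi_CT^{-1}=\sum_{i=1}^nf_iS_i^{-1},\]
where the $S_i$ are shifts with source $C$ and disjoint targets, and the $f_i$ are invertible in $L_\infty(C)$.
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_T$ and $\tau=\sigma_{T^{-1}}$. Both preserve unions, and by Lemma \ref{sym}, $\sigma(A)$ meets $B$ iff $\tau(B)$ meets $A$. By Lemma \ref{ten}, choose a nonnull $C$ in the given set and a partition $B_1,\dots,B_n$ of $\Omega$ with $C\subset\bigcap\tau(B_i)$ and $n$ maximal. Then $B\mapsto\tau(B)\cap C$ preserves disjointness on the subsets of each $B_i$.

Next choose a nonnull $B'\subset B_1$ and disjoint $A_1,\dots,A_m\subset C$ with $B'\subset\bigcap\sigma(A_l)$ and $m$ maximal. Replace $C$ by the nonnull set $A_1\cap\tau(B')$. Then $\sigma(C)\cap B_1\subset B'$, so $A\mapsto\sigma(A)\cap B_1$ preserves disjointness on the subsets of $C$. Do the same for $B_2,\dots,B_n$.

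For each $i$ the two maps are now inverse Boolean isomorphisms between the subsets of $C$ and those of $B_i\cap\sigma(C)$. The operators $S_i=\chi_{B_i}T\chi_C$ and $S_i'=\chi_CT^{-1}\chi_{B_i}$ intertwine the corresponding band projections, and vanish on no nonzero band of their sources. So $S_i'S_i$ is the multiplication by a function $f_i$ vanishing nowhere on $C$, and $S_iS_i'$ is the multiplication by the transported function. Shrink $C$ so that the $|f_i|$ are bounded below.
\end{proof}

\subsection{Charts}

\begin{definition}
A {\rm chart} of order $n$ is an injective algebra homomorphism $\rho$ from $M_n(\mathfrak C)$ into the bounded operators on $L$ which maps the diagonal matrices onto $L_\infty(A)$, for some $A\subset\Omega_d$. Here the {\rm base} $\mathfrak C$ is a nonzero real $L_\infty$-algebra. We call $A$ the {\rm support}, and the sets $A_i$ given by $\rho(e_{ii})=\chi_{A_i}$ the {\rm sheets}. A {\rm restriction} of $\rho$ is obtained by replacing $\mathfrak C$ with $p\mathfrak C$, where $p$ is a nonzero idempotent.
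\end{definition}

The $\rho(e_{ik})$ are shifts, and $\rho$ is bounded and bounded below. Call $u\in GL_n(\mathfrak C)$ {\it admissible} if $I+\rho(p(u-1))$ is an isometry for every idempotent $p\in\mathfrak C$. The admissible matrices form a bounded closed group containing the diagonal sign matrices. By order continuity this group is stable under pasting along countable partitions of the base.

Let $W_\rho$ be the group generated by the admissible constant orthogonal reflections. It is finite: otherwise the Lie algebra of its closure would give a member of $\g$ which is not zero on $L_d$. We call $\rho$ {\it irreducible} if $W_\rho$ is. Restrictions of irreducible charts are irreducible. Every nonnull subset of $\Omega_d$ supports an irreducible chart of order one.

\begin{lemma}\label{amalgam}
Let $\rho,\rho'$ be irreducible charts of orders $n,n'$ with $\rho(e_{11})T\rho'(e_{11})\ne0$. After restricting both charts and identifying their bases, there are an irreducible chart $\kappa$ of some order $m$ on the same base, and linear isometric embeddings $\iota:\R^n\to\R^m$, $\iota':\R^{n'}\to\R^m$, with $\iota e_1\not\perp\iota'e_1$ and
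\[\rho(u)=\kappa(\iota u\iota^t),\qquad T\rho'(u)T^{-1}=\kappa(\iota'u\iota'^{\,t}).\]
In particular $\iota$ and $\iota'$ send roots to roots.
\end{lemma}

\begin{proof}
Let $A_1$ and $C$ be the first sheets of $\rho$ and $\rho'$. Restrict $\rho'$ so that $C\subset\sigma_{T^{-1}}(A_1)$ and Proposition \ref{local} holds on each of its sheets. Each $T\rho'(e_{l1})$ is then a finite sum of shifts with source $C$, and $\rho'(e_{1l})T^{-1}$ is a combination of their inverses with coefficients in $\mathfrak C=L_\infty(C)$. One of the shifts $S$ occurring in $T\chi_C$ has a target meeting $A_1$. Restrict both charts so that this target is $A_1$, identify the bases through $S$, and add the $\rho(e_{l1})S$ to our finite list of shifts.

If two shifts with source $C$ induce different Boolean maps, they send some nonnull subset of $C$ to disjoint sets. So after a further restriction any two shifts of the list either have disjoint targets or differ by an invertible multiplier. Choose representatives $S_1,\dots,S_m$ and define a chart by $\kappa(fe_{ik})=S_ifS_k^{-1}$. Then $\rho=\kappa\circ\alpha$ and $T\rho'(\cdot)T^{-1}=\kappa\circ\alpha'$, where $\alpha,\alpha'$ are $\mathfrak C$-linear homomorphisms. They preserve ranks, since $\alpha(e_{11})$ and $\alpha'(e_{11})$ are products of a column and a row.

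Let $W$ be the group generated by the constant sign matrices and by the matrices $1+\alpha(w-1)$ and $1+\alpha'(w'-1)$, for reflections $w\in W_\rho$, $w'\in W_{\rho'}$. It consists of admissible matrices. So for a.e.\ $t\in C$ the group $W(t)$ is generated by reflections and is bounded, uniformly in $t$. The John ellipsoid of the norm $\sup_{w\in W}|w(t)\,\cdot\,|$ is invariant, hence diagonal, and depends measurably on $t$. Conjugating $\kappa$ by a diagonal matrix, we may assume that $W(t)\subset O(m)$.

The irreducible components of $W(t)$ are coordinate subspaces. Suppose that $W(t)$ is infinite on a nonnull set. By Fact \ref{coxeter}, on a nonnull subset its closure contains all rotations of one fixed coordinate plane. These are uniform limits of countable pastings from $W$, hence admissible on that subset, which is impossible in $\Omega_d$. So $W(t)$ is finite a.e. Its entries are then algebraic numbers, because $w_{ik}^2=\operatorname{tr}(e_{ii}we_{kk}w^{-1})$ is a rational combination of traces of group elements. Restrict once more to make the generators of $W$ constant.

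The matrices $w-1$, $w\in W_\rho$, span $M_n(\R)$, since $W_\rho$ is irreducible and contains the sign matrices. Hence $\alpha$ maps constant matrices to constant matrices and preserves transposes. As it preserves ranks, $\alpha(u)=\iota u\iota^t$; and likewise for $\alpha'$. We have $\iota e_1\not\perp\iota'e_1$ because $S\ne0$. So the ranges of $\iota$ and $\iota'$ lie in one irreducible component of $W_\kappa$. Discard the other sheets of $\kappa$.
\end{proof}

\subsection{A change of order}
Call a chart {\it closed} if $T\rho(p1)T^{-1}$ is a band projection for every isometry $T$ and every idempotent $p$ of the base.

\begin{proposition}\label{structure}
There is a partition $\Omega_d=\Omega_f\cup\Omega_s$, whose bands are invariant under all isometries, such that:

i) $\Omega_f$ is a union of supports of closed charts;

ii) the order can be changed on $L_{\Omega_s}$ alone, so that $L$ remains an order continuous Banach lattice having $L_{\Omega_s}$ as a band, and every isometry permutes the new band projections of $L_{\Omega_s}$.
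\end{proposition}

\begin{proof}
Let $\Omega^{(n)}$ be the union of the supports of the irreducible charts of order at least $n$. By Lemma \ref{amalgam}, with $\rho$ of order one, and by exhaustion, its band is invariant under all isometries. Its projection therefore commutes with all isometries, and with the range of every irreducible chart. Put $\Omega_s=\bigcap_n\Omega^{(n)}$ and $\Omega_f=\Omega_d\setminus\Omega_s$.

i) The set $\Omega^{(n)}\setminus\Omega^{(n+1)}$ is a union of supports of irreducible charts of order $n$. Let $\rho$ be one of these, with support $A$, and let $\chi_AT\chi_B\ne0$, $B\subset\Omega_d$. Apply Lemma \ref{amalgam} to $\rho$ and the chart of order one on $B$. The chart $\kappa$ must have order $n$, so its support lies in $A$. Thus $T$ maps the band of a nonnull subset of $B$ into $L_A$. If $B_0$ is the largest set with $TL_{B_0}\subset L_A$, it follows that $T^{-1}\chi_AT=\chi_{B_0}$. The same applies to the restrictions of $\rho$, so $\rho$ is closed.

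ii) Consider the irreducible charts of order at least $9$ supported in $\Omega_s$. Their groups have type $B$ or $D$. For a unit vector $\eps$ on an axis, call $\rho(\eps\eps^t)$ an {\it axial projection}, and the $\rho(p\eps\eps^t)$ its {\it parts}. Nonzero parts are axial projections, by Lemma \ref{axes}. The coordinate vectors form an orthonormal basis of roots. So each of them either lies on an axis, or belongs to a couple of coordinate vectors of the form $(\eps_i\pm\eps_k)/\sqrt2$, up to signs. Call the corresponding sheet, or union of two sheets, a {\it cell}. Its band projection is the sum of one or two axial projections.

If two cells overlap, apply Lemma \ref{amalgam} with $T=I$ to two overlapping sheets. Then $\iota e_1=\pm\iota'e_1$, both being coordinate vectors up to sign. By Lemma \ref{axes} the cells have a common restriction, with the same axial projections and parts. By exhaustion their whole intersection is a union of such common restrictions. Hence a maximal disjoint family of cells covers $\Omega_s$. Fix one. Every axial projection is a sum of parts of the axial projections of this family. Consequently two axial projections either annihilate each other or have a common nonzero part.

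{\it Axial projections are symmetric.} By exhaustion it suffices to rule out an axial projection $\pi$ with no nonzero symmetric part. Fix an even $n\ge8$. By the definition of $\Omega_s$ and Lemmas \ref{amalgam} and \ref{axes}, $\pi$ is a sum of disjoint parts $\pi_{\lambda,0}$, where for each $\lambda$ some chart has distinct axial projections $\pi_{\lambda,0},\dots,\pi_{\lambda,n}$. Since groups of type $B$ and $D$ contain the even changes of signs, the sum of corresponding parts of two distinct axial projections of one chart is symmetric.

Suppose that $\pi_{\lambda,i}$ and $\pi_{\mu,k}$, $\lambda\ne\mu$, have a common nonzero part $\pi'$. Let $\pi'_\lambda,\pi'_\mu$ be the corresponding parts of $\pi_{\lambda,0},\pi_{\mu,0}$. Then $\pi'_\lambda+\pi'_\mu$ is symmetric. This is immediate if $i$ or $k$ is $0$; otherwise multiply $I-2\pi'_\lambda-2\pi'$ by $I-2\pi'_\mu-2\pi'$. This contradicts the choice of $\pi$, so all the $\pi_{\lambda,i}$ annihilate each other.

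For a finite set $F$ put $\pi_{F,i}=\sum_{\lambda\in F}\pi_{\lambda,i}$. Each $\pi_{F,0}+\pi_{F,i}$, $i\ge1$, is symmetric, and so is $\sum_{i=1}^n\pi_{F,i}$. Averaging the isometries $I-2\pi_{F,0}-2\pi_{F,i}$ gives $\|I-2\pi_{F,0}\|\le1+2/n$. Hence $\|I-2\pi\|\le1+2/n$ for all even $n\ge 8$, and $\pi$ is symmetric, a contradiction.

Order the range of each axial projection $\rho(\eps\eps^t)$ of the fixed family by transport from the first sheet of $\rho$ through $\rho(\eps e_1^t)$. Lemma \ref{assemble} applies to these ranges together with $L_{\Omega\setminus\Omega_s}$. The new band projections of $L_{\Omega_s}$ are the sums of disjoint axial projections. By Lemmas \ref{amalgam} and \ref{axes}, every axial projection has a nonzero part whose conjugate by a given $T$ is axial. Exhaustion finishes the proof.
\end{proof}

\section{Ultraroots of order continuous lattices}\label{s:main}

\subsection{Main result}

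\begin{theorem}\label{main}
Let $X$ be a real or complex Banach space and $\U$ a countably incomplete ultrafilter. If $X_\U$ is linearly isometric to an order continuous Banach lattice $L$, then so is $X$. If $L$ has finite cotype, $\U$ may be arbitrary.
\end{theorem}

\begin{proof}
If $\U$ is countably incomplete and $X$ has no finite cotype, then $X_\U$ contains $\ell_\infty$, which an order continuous lattice cannot do \cite[\S2.4]{MN}. So $L$ has finite cotype in both cases.

\smallskip
a) {\it $X$ as a fixed space.} Regard $X$ as an elementary Banach subspace of $M_0=L$, and fix an uncountable regular cardinal $\theta>|X|$. We build a chain of Banach lattices $(M_\xi)_{\xi<\theta}$, taking completed unions at limits. By Lemma \ref{KS} we choose $M_{\xi+1}=(M_\xi)_{\U_\xi}$ with an isometry $g_\xi$ which fixes $X$ and satisfies
\begin{equation}\label{push}
g_\xi(M_\xi)\subset X_{\U_\xi}.
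\end{equation}
The union $M$ of the chain is complete. It is an elementary lattice extension of $L$, so it has finite cotype, and $X$ is an elementary Banach subspace of $M$.

An operator on $M_\xi$ extends canonically to $M$ by taking ultrapowers and unions. Call the extension {\it internal of level $\xi$}. Extension preserves products, isometries and band projections. Let $G$ be the group of internal isometries fixing $X$ pointwise. If $y\in M_\xi$ is fixed by $g_\xi$, then $y\in M_\xi\cap X_{\U_\xi}=X$. So $X$ is the fixed space of $G$.

In the complex case $G$ permutes $\HH(M)$, and Proposition \ref{fixed} and Lemma \ref{assemble} finish the proof. In the real case apply Proposition \ref{structure} to $M$. For the new order, Proposition \ref{fixed} applies to the sum of the bands of $\Omega_h$ and $\Omega_s$. It remains to decompose $\chi_{\Omega_f}X$ into lattices as required by Lemma \ref{assemble}. For this we return to the original order of $M$.

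\smallskip
b) {\it Finite dimensional fibres.} Let $\Z$ be the complete Boolean algebra of the sets $Z\subset\Omega_f$ such that $T\chi_ZT^{-1}$ is a band projection for all internal isometries $T$. It is permuted by $G$, and contains the supports of the closed charts in $\Omega_f$ and of their restrictions. Call a set {\it thin} if each of its subsets is the trace of a member of $\Z$. The sheets of these charts are thin.

By cutting the base of a closed chart into finitely many pieces, we can make the $\Z$-cover of each sheet a union of sheets; these covers are then equal or disjoint. So $\Omega_f$ is partitioned into members of $\Z$, each of which is a finite disjoint union of thin sets having it as their cover. Over each such member, $L_0$ is a free $L_0(\Z)$-module of finite rank.

The pointwise rank of a finite family in $\chi_{\Omega_f}X$ is a $G$-invariant function, and so is the supremum of these ranks. By exhaustion there are disjoint sets $Z\in\Z^G$, outside whose union $\chi_{\Omega_f}X$ vanishes, with the following property. There are $k\ge1$ and $x_1,\dots,x_k\in\chi_ZX$, independent over $L_0(\Z)$ everywhere on $Z$, such that
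\[\chi_ZX\subset Y:=M\cap\sum_{i=1}^kL_0(\Z)x_i.\]
Fix such a $Z$. It is the cover of $\supp x_1$, so it lies in the union of countably many closed charts with $\sigma$-finite bases, and is $\sigma$-finite. By Cramer's rule the coordinates on $Y$ are continuous for convergence in measure, and $Y$ is closed. Clearly $Y$ is $G$-invariant. By uniqueness, the vectors of $\chi_ZX$ have coordinates in $L_0(\Z^G)$.

\smallskip
c) {\it $X$ fills the fibres: $Y=\chi_ZM$.} Let $\Z_\xi$ be the algebra of subsets of $Z$ defined like $\Z$, but using only isometries of level $\xi$. These algebras decrease to $\Z|_Z$. Partition $Z$ into countably many thin sets $A_j$. Their $\Z_\xi$-covers increase with $\xi$. By $\sigma$-finiteness they are all constant from some $\xi$ on, and then belong to $\Z$. For such a $\xi$ and $B\in\Z_\xi$, write $B\cap A_j=Z_j\cap A_j$ with $Z_j\in\Z$. Then $B$ is the union over $j$ of the intersections of $Z_j$ with the cover of $A_j$, so $B\in\Z$. Thus $\Z_\xi=\Z|_Z$ for large $\xi$.

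Let $e$ be a weak unit of $\chi_ZM$. The map $Z'\mapsto\chi_{Z'}x_1$ injects $\Z^G|_Z$ into $X$. Since $\theta>|X|$ is regular, for large $\xi$ all the vectors $\chi_{Z'}e$, $Z'\in\Z^G|_Z$, lie in $M_\xi$. Then each of these $\chi_{Z'}$ restricts to a band projection of $M_\xi$.

Fix a large $\xi$. For a family $(Z_\alpha)$ in $\Z^G|_Z$, let $\widetilde P$ be the internal extension of the $\U_\xi$-ultraproduct of the projections $\chi_{Z_\alpha}|_{M_\xi}$. For an isometry $T$ of level $\xi$, $T\widetilde PT^{-1}$ extends an ultraproduct of band projections, so it is a band projection. Since $\Z_\xi=\Z|_Z$, we conclude that
\begin{equation}\label{central}
\chi_Z\widetilde P\text{ is the projection of a member of }\Z.
\end{equation}

Let $v=[v_\alpha]\in X_{\U_\xi}$. The vector $[v_\alpha-\chi_Zv_\alpha]$ is disjoint from $e$, so $\chi_Zv=\chi_Z[\chi_Zv_\alpha]$. Write $\chi_Zv_\alpha=\sum_if_{i,\alpha}x_i$ and put $Z_\alpha^m=Z\cap\{\max_i|f_{i,\alpha}|\le m\}$. Let $Z^m\in\Z$ be given by \eqref{central} for this family. On $Z_\alpha^m$, approximate the $f_{i,\alpha}$ uniformly by simple functions with values in a fixed finite set. Then \eqref{central} shows that $\chi_{Z^m}v\in Y$. The $f_{i,\alpha}$ are bounded in measure, so by order continuity
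\[\|\chi_{Z\setminus Z^m}x_1\|\le\sup_\alpha\|\chi_{Z\setminus Z_\alpha^m}x_1\|\longrightarrow0\qquad(m\to\infty).\]
As $Z$ is the cover of $\supp x_1$, the $Z^m$ increase to $Z$. Thus $\chi_ZX_{\U_\xi}\subset Y$.

Now let $y\in\chi_ZM$, and take a large $\xi$ with $y\in M_\xi$. By \eqref{push}, $g_\xi y=\chi_Zg_\xi y\in Y$. Since $Y$ is $G$-invariant, $y\in Y$.

\smallskip
d) {\it An invariant frame.} By c), the $x_i$ form a basis of $L_0(Z)$ over $L_0(\Z|_Z)$. Let $\mathcal F$ be the set of decompositions $q=(q_1,\dots,q_k)$ of the identity into mutually annihilating rank one idempotents of $M_k(L_0(\Z|_Z))$, such that every $\chi_{Z'}q_i$, $Z'\in\Z|_Z$, acts as a symmetric projection of $M$.

The set $\mathcal F$ is not empty, since by b) $Z$ splits into $k$ thin sets with cover $Z$. It is stable under countable pasting along $\Z$. It is stable under a.e.\ limits, because by the Fatou property of the KB-space $M$ the limiting involutions are contractions. Finally it is stable under the entrywise action of $G$, which is conjugation, since $G$ fixes the basis.

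We find a $G$-invariant element by the usual measurable selection argument. For $a\in\mathbb Q^{k^3}$, the function $\delta_a=\inf_{q\in\mathcal F}|q-a|$ belongs to $L_0(\Z^G)$. For a rational valued $\Z^G$-measurable function $b$, define $\delta_b$ by pasting. Choose such a $b_0$ with $\delta_{b_0}<1$. If $\delta_{b_n}<2^{-n}$, pasting gives $q^{(n)}\in\mathcal F$ with $|q^{(n)}-b_n|<2^{-n}$. So the invariant sets $\{\delta_a<2^{-n-1},\ |a-b_n|<2^{1-n}\}$ cover $Z$. Let $b_{n+1}$ be, at each point, the first such $a$ in a fixed enumeration. The sequences $(b_n)$ and $(q^{(n)})$ have a common limit $q$, which is $G$-invariant and belongs to $\mathcal F$.

These $q_i$ commute with $G$, so $\chi_ZX=\bigoplus_iq_iX$. Choose a bounded $\Z^G$-measurable column in the range of $q_i$ which vanishes nowhere on $Z$. It defines $u_i\in X$ with $q_iX=\{fu_i\in M:f\in L_0(\Z^G)\}$. Ordered by $f\ge0$, this is an order continuous Banach lattice. Its sign changes extend to the isometries $I-2\chi_{Z'}q_i$, $Z'\in\Z^G$, which preserve $X$. Lemma \ref{assemble}, applied to all these spaces and to those found in a), ends the proof.
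\end{proof}

\subsection{Application to axiomatizability}

\begin{theorem}\label{transfer}
Let $\C$ be an axiomatizable class of order continuous Banach lattices.

a) $\C^B$ is axiomatizable if and only if the class $\widehat\C$ of Banach lattices linearly isometric to members of $\C$ is axiomatizable. In particular this holds if $\widehat\C=\C$.

b) In the real case, $\C^B$ is axiomatizable as soon as

\quad i) every isometry of a member of $\C$ onto itself is complexifiable, and

\quad ii) a Banach lattice which is the image of a member of $\C$ under a complexifiable isometry belongs to $\C$.
\end{theorem}

\begin{proof}
Only ultraroots are at issue. In a), necessity is clear. Conversely, if $X_\U\in\C^B$, then $X$ is isometric to a lattice $E$ by Theorem \ref{main}. As $E_\U\in\widehat\C$, we get $E\in\widehat\C$.

For b), let $X_\U\in\C^B$ and construct $M$ and $G$ as above. Then $M\in\C$. By i) and Proposition \ref{quad}, $G$ permutes $\HH(M)$. Order $X$ by Proposition \ref{fixed} with $\Omega_e=\Omega$. For $x,y\in X$, the vector $u=(x^2+y^2)^{1/2}$ satisfies $(u|u)=(x|x)+(y|y)$, whether it is computed in $X$ or in $M$. So the inclusion $j:X\to M$ is complexifiable.

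By Lemma \ref{KS} there is an isometry $J:M_{\mathcal V}\to X_{\mathcal V}$, and the elementary embedding $j_{\mathcal V}J$ extends to an isometry of an ultrapower of $M_{\mathcal V}$. That isometry is complexifiable by i). Hence so are $j_{\mathcal V}J$ and $J$. By ii), $X_{\mathcal V}\in\C$, and therefore $X\in\C$.
\end{proof}

For instance, by a), the Banach spaces of cotype $q<\infty$ with constant at most $C$ which are isometric to Banach lattices form an axiomatizable class. The next statement contains \cite[Theorem 3.7]{Ray}.

\begin{corollary}
Let $\C$ be an axiomatizable class of real or complex order continuous Banach lattices. If the surjective isometries of each member onto itself preserve disjointness, then $\C^B$ is axiomatizable.
\end{corollary}

\begin{proof}
Let $L\in\C$. If some band were not in $\HH(L)$, there would be disjoint $u,v$ with $(u|u)=(v|v)\ne0$. With $\Pi'$ as in the proof of Proposition \ref{fixed}, the isometry $I-2\Pi'_{u+2v}$ would send $u,v$ to vectors which are not disjoint. So all bands are in $\HH(L)$. Therefore every complex isometry, and every complexifiable real isometry, from $L$ onto a lattice $L'$ preserves disjointness, and $L'\in\C$. Apply Theorem \ref{transfer}.
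\end{proof}

\begin{corollary}
For all $1\le r\le s<\infty$, the complex Banach spaces isometric to lattices which are $r$-convex and $s$-concave with constants one form an axiomatizable class.
\end{corollary}

\begin{proof}
The class of these lattices is closed under ultraproducts and sublattices. Let $T:L\to L'$ be an isometry, with $L$ in the class. If $r>2$ or $s<2$, then $L$ has no disjoint $u,v$ with $(u|u)=(v|v)\ne0$, since they would span $\ell_2^2$. So $T$ preserves disjointness.

Let $r\le2\le s$ and $x,y\in L'$. Put $u=|x|+|y|$, and write $(x|x)=f^2(u|u)$, $(y|y)=g^2(u|u)$ with $f,g\ge0$. By Minkowski's inequality in the fibres and Proposition \ref{monotone},
\[\|(|x|^r+|y|^r)^{1/r}\|\le\|(f^r+g^r)^{1/r}u\|.\]
Transporting the right side to $L$ bounds it by $(\|fu\|^r+\|gu\|^r)^{1/r}=(\|x\|^r+\|y\|^r)^{1/r}$. For $s$ the inequalities are reversed. In all cases $L'$ is in the class, and Theorem \ref{transfer} a) applies.
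\end{proof}

\section{Nakano spaces and bands in $L_p(L_q)$}\label{s:ex}

A Nakano space carries the Luxemburg norm of the modular $\Theta(x)=\int|x(t)|^{p(t)}d\mu$; it belongs to $\mathcal N_{r,s}$ if $r\le p(\cdot)\le s$. A band in $L_p(L_q)$ carries the random norm $N(x)(\omega)=\|x(\omega,\cdot)\|_q$, and its {\it base-bands} are the bands defined by sets of the variable $\omega$. The classes $\mathcal N_{r,s}$ and $\mathcal BL_pL_q$ are axiomatizable as real or complex Banach lattices (\cite{P,PR,HR} and \cite[Proposition 1.6]{Ray}).

We also use the following theorem of \cite{LR} (see \cite{HR}). Let a Banach lattice be an $L_\infty$-module with positive action. Assume that it has a sublinear map $N$ into $(L_p)_+$, monotone in $|x|$, such that $N(\varphi x)=|\varphi|N(x)$, $\|x\|=\|N(x)\|_p$, and $N^q$ is additive on disjoint vectors. Then it belongs to $\mathcal BL_pL_q$.

Until Theorem \ref{examples}, $L$ is a real member of one of these classes. In the Nakano case let $\Omega_0=\{p(\cdot)\ne2\}$. In the other case let $\Omega^1$ be the largest set all of whose subsets define base-bands (there the fibres are one-dimensional), and let $\Omega^2$ be its complement. Let $\Omega_0$ be the union of $\Omega^1$, if $p\ne2$, and of $\Omega^2$, if $q\ne2$. One of the following holds.

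\smallskip
(I) The band $H$ complementary to $L_{\Omega_0}$ is a Hilbert space, possibly zero, and the norm of a vector depends on its $H$-component only through the norm of that component. Then $H\subset L_h$, unless $\dim H=1$.

(II) $q=2\ne p$. Then rotations in the fibres show that $\Omega\setminus\Omega_0=\Omega^2\subset\Omega_h$.

\smallskip
Call a couple $(u,v)$ {\it regular} if $\|u+\tau v\|-\|u\|$ either vanishes for small $\tau$, or lies between two positive multiples of $\tau^2$ for small $\tau$.

\begin{lemma}\label{contact}
a) If $x\ne0$, $|y|\le C|x|$ and $\|x+\tau y\|\ge\|x\|$ for all $\tau$, then $(x,y)$ is regular.

b) Every nonnull subset of $\Omega_0$ contains a nonnull $\sigma$-finite $B$ for which there is $u_0\in L$, vanishing on $B$, with the following property. If $u\ne0$ vanishes on $B$ and $\supp u\supset\supp u_0$, then every nonzero vector of $L_B$ has a component $v$ such that $(u,v)$ is not regular.
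\end{lemma}

\begin{proof}
a) Let $\|x\|=1$ and $y=hx$. In the Nakano case, $\|z\|-1$ and $\Theta(z)-1$ are comparable when $1\le\Theta(z)\le2$. The function $\Theta(x+\tau y)$ is smooth near $0$, with second derivative $\int p(p-1)|x|^ph^2$ at $0$. If this vanishes, the function is affine near $0$.

In the other case, let $\mathbb E$ and $\operatorname{Var}$ refer to the probability $|x|^q/N(x)^q$ on each fibre. The function $\|x+\tau y\|^p$ is smooth near $0$, with second derivative at $0$ equal to
\[p\int N(x)^p\big((q-1)\operatorname{Var}h+(p-1)(\mathbb Eh)^2\big).\]
If this vanishes, then $N(x+\tau y)=N(x)(1+\tau\mathbb Eh)$ for small $\tau$, and $p=1$ or $\mathbb Eh=0$; again the function is affine near $0$. In both cases the first derivative vanishes by minimality, which proves a).

b) In the Nakano case take $u_0=0$, and a component $v$ on whose support $p\ge2+\eta$ or $p\le2-\eta$, for some $\eta>0$. For $\|u\|=1$ the increment is comparable to $\Theta(\tau v)$. On $\Omega^1$ take $u_0=0$; the increment has order $|\tau|^p$. Inside $\Omega^2$, start from a $\sigma$-finite subset which does not define a base-band. It contains a nonnull $B$ over which $N(u_0)>0$, for some $u_0$ vanishing on $B$. Choose a nonzero component with $N(v)\le CN(u)$. The increment then has order $|\tau|^q$.
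\end{proof}

\begin{proposition}\label{tame}
We have $\Omega_0\subset\Omega_d$, and every isometry of $L$ is complexifiable.
\end{proposition}

\begin{proof}
Suppose that $\Omega_0$ meets $\Omega_h$. The intersection has a subset which is not in $\HH$. Hence it has a nonnull subset contained in $c(u_1)$, for some $u_1$ vanishing on that subset. Take $B$ inside it and $u_0$ as in Lemma \ref{contact}, and let $u=|u_0|+|u_1|$. Choose a nonzero vector of $L_B$ whose components $v$ satisfy $(v|v)=f(u|u)$ with $0\le f\le1$. Then $\|u+\tau v\|=\|(1+\tau^2f)^{1/2}u\|$. Since $u$ has a norming functional with the same support as $u$, all these couples are regular, a contradiction.

Let $T$ be an isometry. Suppose that $n\ge2$ in Proposition \ref{local} for some $C\subset\Omega_0$. Take $B\subset C$ and $u_0$ as in Lemma \ref{contact}, and $v_0$ with support $B$. Choose nonzero scalars $c_i$ with sum $0$, and put
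\[u_1=T^{-1}\sum_ic_iS_i(v_0/f_i).\]
Then $\chi_Bu_1=\sum c_iv_0=0$, while $Tu_1$ has the same support as $Tv_0$. For all but countably many $s$, the vector $u=u_1+su_0$ satisfies $\supp u\supset\supp u_0$ and $\supp Tu\supset\supp Tv_0$. So $v_0$ has a nonzero component all of whose components $v$ satisfy $|Tv|\le C'|Tu|$. By Lemma \ref{contact} a) the couples $(Tu,Tv)$, and hence $(u,v)$, are regular. This contradicts b).

Thus $n=1$, and by exhaustion $T\chi_BT^{-1}$ is a band projection for all $B\subset\Omega_0$. By (I) and (II), $\Omega_d\setminus\Omega_0$ is at most one atom. The same conclusion holds for it, since $T$ commutes with $\chi_{\Omega_d}$. Apply Proposition \ref{quad}.
\end{proof}

\begin{theorem}\label{examples}
For real or complex scalars, and for all $1\le r\le s<\infty$ and $1\le p,q<\infty$, the classes $\mathcal N_{r,s}^B$ and $\mathcal BL_pL_q^B$ are axiomatizable.
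\end{theorem}

\begin{proof}
Let $L$ belong to one of the lattice classes, and let $T:L\to L'$ be an isometry onto a Banach lattice, complexifiable in the real case. By Theorem \ref{transfer} and Proposition \ref{tame}, it suffices to show that $L'$ belongs to the same class. It has finite cotype, so it is order continuous. By Proposition \ref{quad}, or by \eqref{incl} in the complex case, $T$ carries the members of $\HH(\operatorname{Re}L)$ to bands of $L'$. These members include all the subsets of $\Omega_0$.

In case (I), after a sign change $T$ is a lattice isometry from $L_{\Omega_0}$ onto a band of $L'$. The complementary band $TH$ is a lattice isometric to a Hilbert space, hence an $L_2$-lattice. So $L'$ is obtained from $L$ by replacing one $L_2$-lattice with another, and is in the class.

In case (II) the weight of a pair is proportional to $N(x)^{p-2}$. Comparing $x$ with $(1+\chi_Z)x$ in Lemma \ref{weight} shows that every base-band $Z$ belongs to $\HH(\operatorname{Re}L)$. So $T$ transports the module structure of $L$ to a positive action on $L'$. Put $N'=N\circ T^{-1}$. The integrals of $N'(y)^p$ over base sets are the $p$-th powers of the norms of components of $y$. Hence $N'(y)$ is a monotone function of $|y|$. Since $N'$ satisfies the parallelogram identity, $N'^2$ is additive on disjoint vectors. Thus $L'\in\mathcal BL_pL_2$.
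\end{proof}

\section{Two counterexamples}\label{s:counter}

Scalars are real in this section.

\subsection{Transfer of axiomatizability}

\begin{proposition}
There is an axiomatizable class $\C$ of superreflexive Banach lattices such that $\C^B$ is not axiomatizable.
\end{proposition}

\begin{proof}
Let $E$ be the Nakano space on $[0,1]$ with $p(t)=2+t$, and $\C$ the class of lattices elementarily equivalent to $E$. Its members belong to $\mathcal N_{2,3}$. They are atomless, because each unit vector of $E$ splits into two disjoint parts of modular $1/2$, so that the ultrapowers of $E$ are atomless. Let $X=E\oplus\R$, with the modular $\Theta(y)+a^2$.

Let $\U$ be a free ultrafilter on $\mathbb N$. Then $E_\U=Y\oplus H$, where $Y=\prod_\U E_{[1/n,1]}$ and $H=\prod_\U E_{[0,1/n]}$. The limit modular is disjointly additive and is $2$-homogeneous on $H$, so $H$ is an infinite dimensional Hilbert space. The space $X_\U$ is obtained by replacing $H$ with $H\oplus_2\R$. Hence it is isometric to $E_\U$.

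Suppose that $X$ is isometric to $L\in\C$. By Proposition \ref{tame}, $\g(X)=0$, so $L=L_d$ and the isometries of $L$ permute its band projections. Like $X$, the space $L$ has a symmetric projection $P$ of rank one. With $T=I-2P$, each $T\chi_BT-\chi_B$ is a multiplication of finite rank, hence zero. So $P$ is a multiplication of rank one on an atomless lattice, which is absurd.
\end{proof}

\subsection{Pavings}
Theorem 3.3 of \cite{Ray} allows $X_\U$ to be replaced with an ultraproduct of subspaces $X_i\subset X$ such that $\lim_{i,\U}\operatorname{dist}(x,X_i)=0$ for all $x\in X$. Theorem \ref{main} has no such extension.

\begin{theorem}
There is a real Banach space $X$, isomorphic to $L_4$, which is the closure of an increasing union of finite dimensional subspaces $X_n$ with $1$-unconditional bases, but is not linearly isometric to a Banach lattice.
\end{theorem}

Here $\prod_\U X_n$ is a superreflexive Banach lattice for every free ultrafilter on $\mathbb N$. Our starting point is of the kind discovered in \cite{BFL}: a hyperplane with no $1$-unconditional basis which is $1$-complemented in a lattice.

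\begin{proof}
Let $V=\{x\in\R^5:\sum x_i=0\}$, let $|\cdot|$ be the Euclidean norm, and put $\varphi(x)=\sum x_i^4$. For a small $\eta>0$, norm $V$ by $\|x\|^4=P_\eta(x)=|x|^4+\eta\varphi(x)$. We take $X=L_4([0,1];V)$.

\smallskip
a) {\it An unconditional extension.} Embed $V$ in Euclidean $\R^{10}$ by $y_{ij}=(x_i-x_j)/\sqrt5$, $i<j$. Let $s_i(y)$ be the sum of the squares of the four coordinates involving $i$, and put
\[\psi(y)=\frac32\sum_is_i(y)^2-\frac35|y|^4-\frac52\sum_{i<j}y_{ij}^4,\qquad Q_\eta(y)=|y|^4+\eta\psi(y).\]
These forms are even in each coordinate. On $V$ we have $s_i=x_i^2+|x|^2/5$, and so
\[\frac{\partial\psi}{\partial y_{ij}}=4y_{ij}(x_i^2+x_ix_j+x_j^2)=\frac4{\sqrt5}(x_i^3-x_j^3).\]
Thus along $V$ the gradient of $\psi$ lies in $V$ and is that of $\varphi|_V$. Consequently $Q_\eta(x+z)-P_\eta(x)$, for $x\in V$ and $z\in V^\perp$, belongs to the space $\mathcal Q$ of quartic forms all of whose terms have degree at least two in $z$.

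\smallskip
b) {\it Embedding it in $X$.} For a linear map $\xi:V^\perp\to V$ let
\[\Phi_\eta(\xi)=\big(\xi,\ P_\eta(x+\xi z)-P_\eta(x)-DP_\eta(x)\xi z\big)\in\operatorname{Hom}(V^\perp,V)\oplus\mathcal Q.\]
The range of $\Phi_0$ contains $0$ and spans this space. Indeed its span contains the homogeneous components in $\xi$. For $\xi z=\ell(z)a$, those of degrees $2,3,4$ are
\[(2|x|^2|a|^2+4\langle x,a\rangle^2)\,\ell(z)^2,\qquad 4|a|^2\langle x,a\rangle\,\ell(z)^3,\qquad|a|^4\ell(z)^4,\]
and they span $\mathcal Q$.

Let $\xi$ be random, equal to $0$ with probability $1/3$ and to half a standard Gaussian matrix with probability $2/3$. As $\dim V=4$, we find $\mathbb E|x+\xi z|^4=|x|^4+2|x|^2|z|^2+|z|^4$. So $\mathbb E\Phi_0(\xi)=(0,Q_0-P_0)$. The law of $\xi$ has full support, so this point is interior to the convex hull of the range of $\Phi_0$, hence to the convex hull of finitely many $\Phi_0(\xi_l)$. For small $\eta$, the point $(0,Q_\eta-P_\eta)$ is therefore a convex combination $\sum\alpha_l\Phi_\eta(\xi_l)$. This gives
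\[Q_\eta(x+z)=\sum_l\alpha_lP_\eta(x+\xi_lz).\]
Split $[0,1]$ into intervals of lengths $\alpha_l$. The step functions with values $x+\xi_lz$ form a subspace $F$ of $X$ which contains the constants and has a $1$-unconditional basis.

Given a partition of $[0,1]$ into $m$ intervals, put a rescaled copy of $F$ on each of them. We obtain a space of step functions, isometric to $\ell_4^m(F)$, which contains all functions constant on these intervals. Repeating with finer and finer partitions, each adapted to the previous space, gives the chain $(X_n)$.

\smallskip
c) {\it The isometries of $V$.} They form a compact group containing the absolutely irreducible group $S_5$. So they are orthogonal, and preserve $\varphi$. At a critical point of $\varphi$ on the Euclidean sphere of $V$, the coordinates are roots of a polynomial $t^3-\lambda t-\mu$. Up to order and scale the critical points are therefore
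\[(4,-1,-1,-1,-1),\quad(3,3,-2,-2,-2),\quad(1,-1,0,0,0),\quad(1,1,-1,-1,0),\]
with values $13/20$, $7/30$, $1/2$, $1/4$. So the isometries permute the maxima, and the group is $\pm S_5$. Its only reflections are the transpositions, and at most two of these commute with each other. Hence $V$ has no $1$-unconditional basis.

\smallskip
d) {\it $X$ is not a lattice.} Call a projection $E$ an $L^4$-projection if $\|f\|^4=\|Ef\|^4+\|f-Ef\|^4$. Such an $E$ can be moved from any argument to any other in the symmetric $4$-linear form of $\|\cdot\|^4$. So any two of them commute (cf.\ \cite{Be}). In particular $E$ commutes with the $\chi_A$, $A\subset[0,1]$, and is a field of $L^4$-projections of $V$. For small $\eta$ the space $V$ contains no isometric copy of $\ell_4^2$, so $E$ is some $\chi_A$. Thus every isometry of $X$ induces an automorphism of the measure algebra of $[0,1]$.

Suppose that $X$ has a Banach lattice order. It is order continuous, by reflexivity. For a band projection $R$ let $\tau_R$ be the automorphism induced by $I-2R$. Assume that a nonnull $A$ is disjoint from $\tau_RA$. Then $\chi_AR\chi_A=\frac12\chi_A$, and no nonzero vector of $RX$ is supported in $A$.

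Write $R=R'+R''$ with band projections $R',R''$. Partition $A$ into sets $C$ such that each of $\tau_{R'},\tau_{R''}$ either fixes all subsets of $C$ or moves $C$ off itself. For $R'$, the first alternative gives $R'\chi_C=0$ and the second gives $\chi_CR'\chi_C=\frac12\chi_C$; similarly for $R''$. So exactly one of the two projections vanishes on $\chi_CX$. It follows that
\begin{equation}\label{mult}
\text{for every band projection $E$ there is $A'\subset A$ with }ER\chi_A=R\chi_{A'}.
\end{equation}
For $0\ne v\in V$ the closed subspace $R(L_4(A)v)$ is then a band. Applying \eqref{mult} to its projection shows that it contains $R\chi_AX$. This is absurd, because $R$ is injective on $\chi_AX$.

So every band projection commutes with all the $\chi_A$, and is a field of symmetric projections of $V$, of which there are finitely many. Choose a nonnull $A$ and band projections $R_1,\dots,R_m$ with sum $I$, whose fields are constant and nonzero on $A$, with $m$ maximal. By maximality each $R_i$ satisfies \eqref{mult}. The preceding argument, with $v$ in the range of the constant value of $R_i$, shows that this value has rank one. So $V$ has a $1$-unconditional basis, contrary to c).
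\end{proof}

\end{document}
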